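\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\Ric{\operatorname{Ric}}
\def\Rm{\operatorname{R}}
\def\tr{\operatorname{tr}}
\def\id{\operatorname{id}}
\numberwithin{equation}{section}

\begin{document}

\title[Holonomy and Ricci curvature: short proofs]{Short proofs of two theorems of Ni on holonomy and the Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We simplify the proofs of two theorems of L. Ni. The first says that a Hermitian connection with parallel torsion, irreducible holonomy and nonzero first Ricci curvature is the Levi-Civita connection of a K\"ahler metric. We derive it from one orthogonal projection and Schur's lemma. The second concerns the projectivity and rational connectedness of compact K\"ahler manifolds with generic holonomy under weak nonnegativity conditions on the curvature. We derive both properties from one application of the strong maximum principle. The second theorem has exceptions as originally stated; we determine them and prove every remaining case.
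\end{abstract}

\maketitle

\section{Introduction}

The holonomy group of a connection decides which tensors and subbundles are parallel. A large holonomy group is therefore an obstruction whenever the geometry produces a parallel object. In \cite{Ni} Ni proved two theorems of this kind, one about the torsion of a Hermitian connection and one about holomorphic forms on a compact K\"ahler manifold. This note gives simpler proofs of both. All manifolds are connected, and $m$ is the complex dimension.

A connection $\nabla$ on an almost Hermitian manifold $(M^m,g,J)$ is Hermitian when $g$ and $J$ are parallel. We write $T$ for its torsion and $\Rm$ for its curvature. The first Ricci curvature $\Ric^1(X,Y)$ is the trace of $\Rm_{X,Y}$ on $T^{1,0}M$.

\begin{theorem}\label{thm:1}
Let $\nabla$ be a Hermitian connection on an almost Hermitian manifold $(M^m,g,J)$, with holonomy group acting irreducibly on $T^{1,0}M$. If $\nabla T=0$ and $\Ric^1\not\equiv0$, then $T=0$ and $(M,g,J)$ is K\"ahler.
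\end{theorem}

This contains Theorem 1.2 of \cite{Ni}, in which $J$ is integrable and already the restricted holonomy group is irreducible. The proof there decomposes the holonomy algebra into its center and simple ideals, and ends with a computation of the Nijenhuis tensor. The shortest earlier proof known to us is Lemma 4.1 of \cite{Ni26}. It replaces that computation by the remark that $-\id$ reverses the sign of $T$, which we also use. It still needs that the holonomy algebra is reductive and that semisimple algebras are perfect. Our proof uses neither the holonomy algebra nor any Lie algebra theory: we project $J$ onto the vector space of endomorphisms that annihilate $T$. There are classical relatives of this step. Lichnerowicz \cite{Lich} showed that $J$ lies in the holonomy algebra of an irreducible K\"ahler manifold with nonzero Ricci curvature, and Kostant \cite{Kos} used orthogonal projection onto the holonomy algebra to study Killing fields.

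For the second theorem let $g$ be K\"ahler. For vectors of type $(1,0)$ put $K(X,Y)=\Rm(X,\overline X,Y,\overline Y)$ and $H(X)=K(X,X)$. The second scalar curvature of the plane with unitary basis $x,y$, and the mixed curvature of \cite{CLT}, are
$$
S_2=H(x)+2K(x,y)+H(y),\qquad
\mathcal C_{\alpha,\beta}(X)=\alpha|X|^2\Ric(X,\overline X)+\beta H(X).
$$

\begin{theorem}\label{thm:2}
Let $(M^m,g)$, $m\ge2$, be a compact K\"ahler manifold whose restricted holonomy group $G$ is $\mathsf U(m)$ or $\mathsf{SU}(m)$. Suppose that one of these conditions holds:

(i) the two lowest eigenvalues of $\Ric$ have nonnegative sum;

(ii) $\mathcal C_{\alpha,\beta}\ge0$, where $\alpha>0$ and $3\alpha+2\beta>0$;

(iii) $S_2\ge0$.

\noindent If $G\ne\mathsf{SU}(2)$, then $M$ is projective. If $G=\mathsf U(m)$ and (ii) holds with $\alpha+\beta\ge0$ or with $m=2$, then $M$ is also rationally connected.\footnote{For $m=1$ projectivity is automatic, and only (ii) has a meaning. It reads $(\alpha+\beta)H\ge0$, which forces a nonflat curve to be rational exactly when $\alpha+\beta>0$.}
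\end{theorem}

Theorem 1.3 of \cite{Ni} does not exclude $\mathsf{SU}(2)$, and it asserts rational connectedness under each of (i)--(iii) when $G=\mathsf U(m)$. For the latter it quotes \cite{CDP}, whose result requires $\Ric\ge0$. \emph{In that generality the statement is false.} The Appendix shows that every case left out of Theorem \ref{thm:2} has a counterexample or is vacuous.

The proof of projectivity in \cite{Ni} treats the three conditions by separate integral estimates. It draws on an identity of Zhang--Zhang \cite{ZZ1} involving the Lefschetz operators, Tang's combination of two Bochner formulae \cite{Tang}, a second variation result from \cite{Ni21}, and the irreducibility of $\wedge^p\mathbb C^m$. Rational connectedness under nonnegative mixed curvature has since been studied in Section 4 of \cite{ZZ2}, by means of an integral inequality for currents and the theory of foliations.

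Here both conclusions come from Proposition \ref{prop:main}, which applies Hopf's maximum principle to a single function. No representation theory, currents or regularization enter. Conditions (i) and (ii) give the inequality in that proposition at once. Under (iii) we obtain it by integration and a second variation, as in \cite{Ni}, but each step becomes a direct computation of a few lines.

The ingredients of the proposition have precedents. Its elliptic operator occurs in Section 5 of Chu--Lee--Zhu \cite{CLZ}, who treat projectivity for $\alpha+\beta>0$ by conformal perturbations. Li--Ricci--Wink \cite{LRW} apply the strong maximum principle to such an operator and an untwisted holomorphic form, under a hypothesis on the curvature operator. Our function is the logarithm of the Hermitian ratio of \cite{ZZ2}, where its maximum points are used under strict positivity. What we add is that the strong maximum principle applies directly to this singular function, so that one argument serves for both conclusions.

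\section{Preliminaries}

This section is needed only for Theorem \ref{thm:2}. Let $g$ be K\"ahler, with K\"ahler form $\omega$. Given a $p$-dimensional subspace $\Sigma\subset T^{1,0}_xM$, take a unitary basis $\{e_i\}_{i=1}^m$ whose first $p$ vectors span $\Sigma$, and set
$$
\rho(X)=\sum_{i\le p}K(X,e_i),\qquad A=\sum_{j\le p}\rho(e_j),\qquad B=\sum_{j>p}\rho(e_j).
$$
Thus $A+B$ is the trace of $\Ric$ on $\Sigma$. On the unit sphere of $\Sigma$ the mean of $X_i\overline X_jX_k\overline X_l$ is $(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj})/(p(p+1))$, so the mean of $H$ is $2A/(p(p+1))$. This is Berger's averaging. Hence $\mathcal C_{\alpha,\beta}\ge0$ implies
\begin{equation}\label{eq:avg}
\big((p+1)\alpha+2\beta\big)A+(p+1)\alpha B\ge0 .
\end{equation}

Let $s$ be a local holomorphic $p$-form with decomposable values. Where $s\neq0$ we take $\Sigma$ to be the orthogonal complement of $\ker s=\{X:\iota_Xs=0\}$. Then $s$ is a multiple of $\theta^1\wedge\dots\wedge\theta^p$, with $\{\theta^i\}$ dual to $\{e_i\}$. The standard Bochner formula for a holomorphic section and its logarithmic form read
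\begin{align}
\partial\bar\partial|s|^2(X,\overline X)&=|\nabla_Xs|^2+|s|^2\rho(X),\label{eq:B1}\\
\partial\bar\partial\log|s|^2(X,\overline X)&=|s|^{-2}\,|(\nabla_Xs)^\perp|^2+\rho(X),\label{eq:B2}
\end{align}
where $(\nabla_Xs)^\perp$ is the component orthogonal to $s$. We write $\Delta_\Sigma$ and $\Delta_\perp$ for the traces of the complex Hessian on $\Sigma$ and on $\Sigma^\perp$, and $\Delta$ for their sum.

For $\psi=0$ the next lemma is Hopf's maximum principle. The usual barrier proof also covers the general case.

\begin{lemma}\label{lem:hopf}
Let $\mathcal L=\sum h^{i\bar j}\partial_i\partial_{\bar j}$ have smooth positive definite coefficients on a connected complex manifold. Suppose that locally $v=w+\psi$, where $w$ is smooth, $\mathcal Lw\ge0$ and $\psi$ is plurisubharmonic. If $v$ attains a finite maximum, it is constant.
\end{lemma}

\begin{proof}
Otherwise there is a closed coordinate ball $D=\{|z|\le r\}$ that meets the closed set of maximum points in just one point $x_0$, with $|z(x_0)|=r$. For large $N$, the function $\chi=e^{-N|z|^2}-e^{-Nr^2}$ has $\mathcal L\chi>0$ on a small closed ball $D'$ about $x_0$. By upper semicontinuity, $v\le v(x_0)-\delta$ on $\partial D'\cap D$ for some $\delta>0$. On the rest of $\partial D'$ we have $\chi<0$. So for small $\epsilon>0$ the maximum of $v+\epsilon\chi$ over $D'$ is finite and attained at an interior point. Since $\mathcal L(w+\epsilon\chi)>0$, the function $w+\epsilon\chi$ is strictly subharmonic on some complex disc centered at that point. Then so is $v+\epsilon\chi$, which cannot have a maximum there.
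\end{proof}

We quote two standard results of algebraic geometry. Part (a) is due to Kodaira \cite{MK}. Part (b) combines the maximal rationally connected fibration \cite{Cam,KMM} with \cite{GHS} and \cite{BDPP}. A line bundle is pseudo-effective if it has a singular metric such that $|\sigma|^2=e^{-\psi}$ for each local holomorphic frame $\sigma$, with $\psi\not\equiv-\infty$ plurisubharmonic.

\begin{proposition}\label{prop:ag}
(a) A compact K\"ahler manifold with no nonzero holomorphic $2$-form is projective.

(b) If a projective manifold $M$ is not rationally connected, there is a dominant rational map $f:M\dashrightarrow Z$ with rationally connected general fiber, where $Z$ is a projective manifold of positive dimension and $K_Z$ is pseudo-effective.
\end{proposition}

\section{Proof of Theorem \ref{thm:1}}

Fix a point $x$ where $\Ric^1\ne0$. Let $\mathfrak u$ be the space of skew-symmetric endomorphisms of $T_xM$ commuting with $J$, with inner product $\langle a,b\rangle=-\tr_{\mathbb R}(ab)$. Put
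$$
(a\cdot T)(X,Y)=aT(X,Y)-T(aX,Y)-T(X,aY),\qquad W=\{a\in\mathfrak u: a\cdot T=0\},
$$
and let $J_0$ be the orthogonal projection of $J$ onto $W$.

The holonomy group preserves $g$, $J$ and $T$, so it commutes with $J_0$. By Schur's lemma $J_0$ is a scalar on $T_x^{1,0}M$. Being skew, it equals $cJ$ with $c\in\mathbb R$.

Since $T$ is parallel, $\Rm_{X,Y}\cdot T=([\nabla_X,\nabla_Y]-\nabla_{[X,Y]})T=0$, that is, $\Rm_{X,Y}\in W$. Also $\langle J,\Rm_{X,Y}\rangle=-2\sqrt{-1}\Ric^1(X,Y)$ is nonzero for some real $X,Y$. Thus $J$ is not orthogonal to $W$. So $c\ne0$, and $J\in W$.

It follows that $e^{\pi J}=-\id$ fixes $T_x$. But $-\id$ sends $T_x$ to $-T_x$. Hence the parallel tensor $T$ vanishes, $\nabla$ is the Levi-Civita connection, and $\nabla J=0$ says that $M$ is K\"ahler. \qed

\begin{remark}
The same lines show that if the holonomy is irreducible and $\Ric^1\not\equiv0$, every parallel tensor of odd order is zero.
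\end{remark}

\section{Proof of Theorem \ref{thm:2}}

Up to sign, the Ricci form is the curvature of the canonical bundle. So $\Ric\equiv0$ exactly when $G\subset\mathsf{SU}(m)$.

The case $G=\mathsf{SU}(m)$, $m\ge3$, is classical \cite{Beau}. As $\Ric\equiv0$, a holomorphic $2$-form $\phi$ satisfies $\Delta|\phi|^2=|\nabla\phi|^2$ and is therefore parallel. Pulling back by $e^{2\pi\sqrt{-1}/m}\id\in G$ multiplies $\phi$ by $e^{4\pi\sqrt{-1}/m}\ne1$. So $\phi=0$, and $M$ is projective.

From now on $G=\mathsf U(m)$. We use only that $\Ric\not\equiv0$ and that the holonomy is irreducible. Irreducibility persists on the complement $U$ of a proper analytic subset. Indeed, such a subset has real codimension at least two, so every loop based in $U$ is a piecewise $C^1$ limit of loops in $U$, and parallel transport passes to the limit.

Let $L$ be a pseudo-effective line bundle, and let $L\to\Omega^p_M$, $p\ge1$, be a nonzero holomorphic map with decomposable values. Denote by $s$ the image of a local frame $\sigma$. The connected open set $U=\{s\ne0\}$ does not depend on $\sigma$, and neither do $\Sigma$, $A$ and $B$ on $U$.

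\begin{proposition}\label{prop:main}
There are no constants $a,b>0$ such that $aA+bB\ge0$ on $U$.
\end{proposition}

\begin{proof}
Suppose there are. The operator $\mathcal L=a\Delta_\Sigma+b\Delta_\perp$ is elliptic on $U$, and \eqref{eq:B2} gives
\begin{equation}\label{eq:L}
\mathcal L\log|s|^2\ge\min(a,b)\,|s|^{-2}\sum_{i=1}^m|(\nabla_{e_i}s)^\perp|^2\ge0 .
\end{equation}
Write $|\sigma|^2=e^{-\psi}$. The function $v=\log|s|^2+\psi$ is independent of $\sigma$, upper semicontinuous on $M$, and equal to $-\infty$ off $U$. So it has a finite maximum in $U$, and by Lemma \ref{lem:hopf} it is constant on $U$.

The complex Hessian of $\log|s|^2=v-\psi$ is then nonpositive. By \eqref{eq:L} both this Hessian and $(\nabla s)^\perp$ vanish. Thus the line $\mathbb Cs$ is parallel on $U$, and so is $\Sigma$. Irreducibility gives $p=m$. Now \eqref{eq:B2} says that $\Ric=0$ on the dense set $U$, a contradiction.
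\end{proof}

For (iii) we need a pointwise fact, a simple case of the second variation argument of \cite{NZ,Ni21}.

\begin{lemma}\label{lem:S2}
Let $S_2\ge0$ and let $\dim\Sigma$ be even. Then $A\ge0$, and $A=0$ implies $B\ge0$.
\end{lemma}

\begin{proof}
By Berger's averaging, $A$ is a positive multiple of the mean of $S_2$ over the planes in $\Sigma$. So $A\ge0$. Suppose that $A=0$, so that $S_2$ vanishes on all these planes. Take orthonormal $x,y\in\Sigma$ and a unit vector $X\perp\Sigma$, and put $\xi=x+zX$. The polynomial $H(\xi)+2|\xi|^2K(\xi,y)+|\xi|^4H(y)$ in $z,\bar z$ is nonnegative and vanishes at $0$. Its coefficient of $|z|^2$ is therefore nonnegative:
$$
4K(X,x)+2K(X,y)+2K(x,y)+2H(y)\ge0 .
$$
Exchange $x$ and $y$ and add. Since $S_2$ vanishes on their span, we get $K(X,x)+K(X,y)\ge0$. Splitting $\Sigma$ into orthogonal planes gives $\rho(X)\ge0$, whence $B\ge0$.
\end{proof}

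\noindent\emph{Projectivity.} Suppose that $\phi\ne0$ is a holomorphic $2$-form. As in \cite{NZ}, let $s=\phi^k$ be its last exterior power that is not identically zero, and let $p=2k$. Where $s\ne0$ the form $\phi$ has rank $p$, so $s$ is decomposable. Take $L$ trivial and $\psi=0$. By Proposition \ref{prop:ag}(a), it suffices to contradict Proposition \ref{prop:main}.

Under (i) we have $A+B\ge0$. Under (ii) we have \eqref{eq:avg}, whose coefficients are positive because $p\ge2$.

Under (iii) put $u=|s|^2$. We claim that $\int_Uu\Delta_\perp u=0$, which is trivial if $p=m$. If $p<m$, the form $\partial\bar\partial u\wedge s\wedge\bar s\wedge\omega^{m-p-1}$ is exact, because holomorphic forms on $M$ are closed. The factor $s\wedge\bar s$ annihilates $\theta^i$ and $\bar\theta^i$ for $i\le p$. So this form is a nonzero constant times $(u\Delta_\perp u)\,\omega^m$ on $U$, and the claim follows from Stokes' theorem. By \eqref{eq:B1},
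$$
\int_Uu^2A\le\int_Uu\Delta_\Sigma u=\int_Mu\Delta u\le0 .
$$
Lemma \ref{lem:S2} gives $A=0$ and then $B\ge0$ on $U$. So again $A+B\ge0$, and $M$ is projective in all three cases.

\medskip
\noindent\emph{Rational connectedness.} Assume (ii), and suppose that $M$ is not rationally connected. Take $f:M\dashrightarrow Z$ as in Proposition \ref{prop:ag}(b), and let $p=\dim Z$. Pulling back forms gives a nonzero map $L=f^*K_Z\to\Omega^p_M$ with decomposable values. The indeterminacy set has codimension at least two, so this algebraic line bundle, the map and the plurisubharmonic weights all extend across it. By \eqref{eq:avg} and Proposition \ref{prop:main} we must have $(p+1)\alpha+2\beta\le0$. This forces $p=1$ and $\alpha+\beta\le0$, and settles the case $\alpha+\beta>0$.

In the two remaining cases $Z$ is a curve of positive genus, so $f$ is holomorphic. Let $s$ be the pullback of a nonzero holomorphic $1$-form on $Z$. All but finitely many fibers $F$ avoid the zeros of $s$. Such an $F$ is a compact K\"ahler manifold with tangent bundle $\Sigma^\perp$ and Laplacian $\Delta_\perp$.

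If $\alpha+\beta=0$, then \eqref{eq:avg} says that $B\ge0$. Integrating the trace of \eqref{eq:B1} over $F$ gives $\nabla_Xs=0$ for $X\in\ker s$. As $ds=0$, we get $(\nabla_Ys)(X)=(\nabla_Xs)(Y)=0$ for all $Y$, so $\nabla_Ys\in\mathbb Cs$. The line bundle $\Sigma$ is thus parallel off finitely many fibers, contrary to irreducibility.

If $\alpha+\beta<0$ and $m=2$, then a general $F$ is a rational curve. We have $\int_FB\le0$ by \eqref{eq:B2}, and $\int_FH(e_2)>0$ by the Gauss equation and the Gauss--Bonnet theorem. So $\mathcal C_{\alpha,\beta}(e_2)=\alpha B+(\alpha+\beta)H(e_2)$ has negative integral over $F$, contrary to (ii). \qed

\section{Appendix}

We show that the restrictions in Theorem \ref{thm:2} are necessary. Nothing here is used in the proofs.

A nonprojective K3 surface with a Ricci-flat K\"ahler metric has holonomy $\mathsf{SU}(2)$. It satisfies (i), (iii), and (ii) with $\beta=0$. Condition (ii) with $\beta\ne0$ cannot occur for $G=\mathsf{SU}(2)$. In that case $\beta H\ge0$ and $H$ has mean zero, so the metric would be flat.

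Next let $M=C\times\mathbb P^{m-1}$, $m\ge2$, where $C$ is a curve of genus at least two. This manifold is not rationally connected. Give the factors constant holomorphic sectional curvatures $-1$ and $2$. The Ricci eigenvalues are $-1,m,\dots,m$, so (i) holds strictly. Every plane has a unitary basis $x,y$ with $y$ tangent to $\mathbb P^{m-1}$. Then $H(x)\ge-1$, $K(x,y)\ge0$ and $H(y)=2$, so $S_2\ge1$. If $X$ is a unit vector whose component along $C$ has squared length $t$, then
$$
\mathcal C_{\alpha,\beta}(X)=-(\alpha+\beta)t^2+(m-1)\alpha\,t(1-t)+(m\alpha+2\beta)(1-t)^2 .
$$
Hence (ii) holds strictly whenever $m\ge3$ and $\alpha+\beta<0<3\alpha+2\beta$.

These strict inequalities survive a small perturbation, so it remains to make the holonomy $\mathsf U(m)$. Choose coordinates $z$ centered at a point $x$, with $g_{i\bar j}(x)=\delta_{ij}$, and a cutoff function $\eta$ equal to $1$ near $x$. Adding $\epsilon\sqrt{-1}\partial\bar\partial(\eta|z|^4)$ to $\omega$ keeps the $1$-jet of $g$ at $x$ and changes $\Rm_{i\bar jk\bar l}(x)$ by $-2\epsilon(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj})$. The tensor in parentheses acts on $\mathfrak u(m)$ as the invertible map $E\mapsto E+(\tr E)\id$. So the determinant of the curvature operator on $\mathfrak u(m)$ at $x$ is a nonzero polynomial in $\epsilon$. For small $\epsilon\ne0$ the curvature endomorphisms at $x$ therefore span $\mathfrak u(m)$, and $G=\mathsf U(m)$.

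\end{document}
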